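\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\ab}{\mathbf a}
\newcommand{\cb}{\mathbf c}
\newcommand{\xb}{\mathbf x}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Sf}{\mathfrak S}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\begin{document}

\title[Permutation matching fields and toric degenerations]
{Quadratic generation of permutation matching field ideals and a criterion
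for toric degenerations of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the matching fields obtained from the diagonal one by permuting the
second row of its weight matrix. We prove that such a field gives a toric
degeneration of the Grassmannian if and only if its ideal is quadratically
generated, if and only if an associated permutation avoids certain patterns of
length eight. We also construct quadratic Gr\"obner bases for all $s$-block
diagonal matching fields, and we find a non-hexagonal $3\times 9$ matching field
which gives no toric degeneration.
\end{abstract}

\maketitle

\section{Introduction}

A toric degeneration deforms a projective variety, in a flat family, to a toric
variety. The degree and the Hilbert polynomial are preserved, so they can be
computed by polyhedral methods. In this paper we decide exactly which members of
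a well-studied family of degenerations of Grassmannians are toric.

Fix a field $K$, and let $\Gr(r,n)$ be the Grassmannian of $r$-planes in $K^n$.
Its classical toric degeneration is the Gelfand--Tsetlin degeneration
\cite[Chapter 14]{MiS}. Others come from plabic graphs \cite{RW}, from tropical
geometry \cite{KM} and from chain-order polytopes \cite{Mak}. We work with the
\emph{matching fields} of Sturmfels and Zelevinsky \cite{SZ}. A coherent matching
field selects an initial term in each maximal minor of a generic $r\times n$
matrix, and it gives a toric degeneration when the minors are a SAGBI basis for
this selection. Precise definitions are in Section~\ref{sec:prepare}.

We recall the results closest to ours. The first is due to Mohammadi and Shaw.

\begin{Theorem}[{\cite[Theorem 1.3]{MS}}]\label{thm:MS}
A coherent $3\times n$ matching field with quadratically generated ideal gives a
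toric degeneration of $\Gr(3,n)$ if and only if it is non-hexagonal.
\end{Theorem}

According to Kowaki \cite[Section 1]{Kow}, no non-hexagonal $3\times n$ matching
field was known for which quadratic generation fails. Mohammadi and Shaw also
introduced the $s$-block diagonal matching fields $\Lambda_\ab$, indexed by the
compositions $\ab=(a_1,\dots,a_s)$ of $n$. The case $s=2$ was treated in
\cite{MS} for $r=3$ and in \cite{CM} for all $r$. Higashitani and Ohsugi extended
these results as follows.

\begin{Theorem}[{\cite[Theorem 1.4]{HO}}]\label{thm:HO}
If $a_2,\dots,a_{s-1}\le 2$, then the ideal of $\Lambda_\ab$ has a quadratic
Gr\"obner basis and $\Lambda_\ab$ gives a toric degeneration of $\Gr(r,n)$.
\end{Theorem}

They asked whether every $\Lambda_\ab$ gives a toric degeneration
\cite[Question 5.7]{HO}. Clarke, Mohammadi and Zaffalon then allowed an arbitrary
permutation $w\in\Sf_n$ as the second row of the weight matrix. We write
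$\Lambda_w$ for the resulting matching field. Using combinatorial mutations, they
proved the following theorem and its analogue for partial flag varieties.

\begin{Theorem}[\cite{CMZ}]\label{thm:CMZ}
If $w$ avoids the patterns $4123$, $3124$, $1423$ and $1324$, then $\Lambda_w$
gives a toric degeneration of $\Gr(r,n)$.
\end{Theorem}

More recently, Higashitani and Kowaki \cite{HK} studied variants of $\Lambda_\ab$
in which a row other than the second is permuted, and recorded the question above
as partially solved. (For $r=3$ their variants become the $\Lambda_\ab$ after
renumbering the columns, so \cite[Theorem 1.2]{HK} covers that case of the
question.)

We replace these sufficient conditions on $w$ by a necessary and sufficient one.
Call a word $y_1\cdots y_N$ of integers \emph{obstructed} if there are positions
$i<j$ such that each of the three words
\[
y_1\cdots y_{i-1},\qquad y_{i+1}\cdots y_{j-1},\qquad y_{j+1}\cdots y_N
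\]
contains a letter smaller than $\min\{y_i,y_j\}$ and a letter larger than
$\max\{y_i,y_j\}$. Thus an obstruction consists of eight letters, as in
$1\,6\,\mathbf{4}\,2\,7\,\mathbf{5}\,3\,8$. Let $\pi_w$ be the word which lists
the integers $i=1,\dots,n-r+2$ in order of decreasing $w_i$.

\begin{Theorem}[See Theorems~\ref{thm:quad}, \ref{thm:GB} and \ref{thm:toric}]
\label{thm:main}
Let $3\le r<n$ and $w\in\Sf_n$. The following are equivalent:
\begin{itemize}
\item[(i)] $\Lambda_w$ gives a toric degeneration of $\Gr(r,n)$;
\item[(ii)] the matching field ideal $J_w$ of $\Lambda_w$ is quadratically
generated;
\item[(iii)] $\pi_w$ is not obstructed.
\end{itemize}
Furthermore, $J_w$ has a quadratic Gr\"obner basis under either of the following
conditions:
\begin{itemize}
\item[(A)] for every $k$, the letters $\le k$ occupy at most two intervals of
$\pi_w$;
\item[(B)] no letter of $\pi_w$ has both a smaller and a larger letter on each of
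its two sides.
\end{itemize}
\end{Theorem}

Every $\Lambda_\ab$ satisfies (A). Hence both conclusions of
Theorem~\ref{thm:HO} hold with no hypothesis on $\ab$, and
\cite[Question 5.7]{HO} has an affirmative answer. The permutations in
Theorem~\ref{thm:CMZ} satisfy (B), so their ideals also have quadratic Gr\"obner
bases. In the other direction, the obstructed word displayed above shows that
quadratic generation cannot be omitted from Theorem~\ref{thm:MS}
(Corollary~\ref{cor:hex}). We do not classify the $w$ for which a quadratic
Gr\"obner basis exists, but we show that (iii) does not suffice
(Proposition~\ref{prop:noGB}).

Section~\ref{sec:prepare} fixes the notation. Section~\ref{sec:graph} proves a
connectivity statement for perfect matchings, which is the main step.
Section~\ref{sec:quad} treats quadratic generation and Gr\"obner bases, and
Section~\ref{sec:toric} completes the proof of the equivalence.

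\section{Pl\"ucker algebra and permutation matching fields}\label{sec:prepare}

Throughout, $3\le r<n$, $[k]=\{1,\dots,k\}$ and
\[
m=n-r+2 .
\]
Let $\xb=(x_{ij})$ be an $r\times n$ matrix of variables, and let $S$ be the
polynomial ring over $K$ with a variable $P_I$ of degree one for each $r$-subset
$I$ of $[n]$. Sending $P_I$ to the maximal minor $\det(\xb_I)$ on the columns $I$
defines a map $S\to K[\xb]$. Its kernel is the \emph{Pl\"ucker ideal} $I_{r,n}$,
and $\Ac_{r,n}=S/I_{r,n}$ is the \emph{Pl\"ucker algebra}. We write $[A]_d$ for
the degree $d$ part of a graded algebra or ideal $A$.

A \emph{matching field} $\Lambda$ assigns a permutation
$\sigma=\Lambda(I)\in\Sf_r$ to each $I=\{i_1<\dots<i_r\}$, and thereby selects
the term $\sgn(\sigma)x_{\sigma(1)i_1}\cdots x_{\sigma(r)i_r}$ of $\det(\xb_I)$.
The \emph{matching field ideal} $J_\Lambda\subset S$ is the ideal of relations
among these terms. The field is \emph{coherent}, induced by
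$M\in\RR^{r\times n}$, if each selected term is the unique term of lowest
$M$-weight in its minor. We then give $P_I$ this weight and denote the initial
ideal of the Pl\"ucker ideal by $\ini_M(I_{r,n})$.

One always has $\ini_M(I_{r,n})\subset J_\Lambda$, with equality if and only if
the maximal minors are a SAGBI basis with respect to $M$
\cite[Lemma 11.3, Theorem 11.4]{Stu}. In that case we say that $\Lambda$
\emph{gives a toric degeneration} of $\Gr(r,n)$. Since passing to an initial
ideal preserves the Hilbert function,
\begin{equation}\label{eq:hilb}
[\ini_M(I_{r,n})]_d=[J_\Lambda]_d
\iff \dim_K[S/J_\Lambda]_d=\dim_K[\Ac_{r,n}]_d .
\end{equation}

\begin{Definition}[\cite{CMZ}]
For $w=(w_1,\dots,w_n)\in\Sf_n$, let $M_w$ be the matrix with first row zero,
second row $w$, and $i$-th row $\beta^{i-2}(n,n-1,\dots,1)$ for $3\le i\le r$,
where $\beta\gg0$. It induces the \emph{permutation matching field}
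\[
\Lambda_w(\{i_1<\dots<i_r\})=
\begin{cases}
\mathrm{id}&\text{if } w_{i_1}>w_{i_2},\\
(1\ 2)&\text{if } w_{i_1}<w_{i_2}.
\end{cases}
\]
We put $J_w=J_{\Lambda_w}$ and $A_w=S/J_w$.
\end{Definition}

For $a,b\in[m]$, write $a\prec b$ if $w_a>w_b$, that is, if $a$ stands to the
left of $b$ in $\pi_w$.

\begin{Example}\label{ex:classes}
(a) The permutation $(n,\dots,1)$ yields the diagonal matching field, which gives
a toric degeneration \cite[Chapter 14]{MiS}.

(b) Given a composition $\ab$ of $n$, cut $[n]$ into consecutive blocks
$I_1,\dots,I_s$ of sizes $a_1,\dots,a_s$, and let $w$ reverse each block. Then
$\Lambda_w$ is the \emph{$s$-block diagonal matching field} $\Lambda_\ab$. The
word $\pi_w$ lists $I_s,\dots,I_1$, each in increasing order, omitting the letters
larger than $m$. The letters $\le k$ form an initial part of one block together
with all the blocks listed after it. Hence (A) holds.

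(c) Permutations satisfying (B) are known as \emph{square permutations}. If (B)
fails at the letter $q$, there are $i,i'<q<j$ with $w_{i'}<w_q<w_i$ and
$w_q<w_j$. These four entries of $w$ form one of the patterns in
Theorem~\ref{thm:CMZ}. Hence the hypothesis of that theorem implies (B).
\end{Example}

When studying $J_w$ we may ignore signs, by rescaling the variables. If the term
selected for $I$ is $\pm x_{1a}x_{2b}x_{3c_3}\cdots x_{rc_r}$, we write
$P_I=[a,b;\cb]$ with $\cb=(c_3,\dots,c_r)$. The variables are thus the symbols
\[
[a,b;\cb]\quad\text{with}\quad a\prec b,\quad \max\{a,b\}<c_3<\dots<c_r\le n .
\]
We call $(a,b)$ the \emph{pair} and $\cb$ the \emph{tail} of the variable.

As in \cite{MS,CM}, we view a monomial of $S$ as a tableau whose columns are its
variables. Two monomials are \emph{equivalent} if their rows agree as multisets.
The ideal $J_w$ is spanned by the differences of equivalent monomials. A
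\emph{quadratic move} replaces two columns by an equivalent product. Given a
monomial order, a monomial is \emph{reduced} if no quadratic move makes it
smaller. We use two standard facts (see \cite[Chapters 4 and 5]{Stu}):
\begin{itemize}
\item $J_w$ is quadratically generated if and only if any two equivalent
monomials are connected by quadratic moves;
\item $J_w$ has a quadratic Gr\"obner basis for a given order if and only if each
equivalence class contains only one reduced monomial.
\end{itemize}

\section{Perfect matchings of words}\label{sec:graph}

In this section $y_1\cdots y_N$ is a word with letters in $[m]$, possibly
repeated, and each position $t\in[N]$ is declared to be an \emph{opener} or a
\emph{closer}. An \emph{arc} $(a,b)$ consists of an opener $a$ and a closer
$b>a$. A \emph{matching} is a partition of $[N]$ into arcs; we assume that one
exists. A \emph{switch} replaces two arcs $(a,b),(a',b')$ by $(a,b'),(a',b)$,
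provided that these are arcs.

For $k\in[m]$, a position $t$ is \emph{$k$-low} if $y_t\le k$ and \emph{$k$-high}
otherwise. This is the \emph{$k$-type} of $t$, and we omit $k$ when it is clear.
Let $D_k(\mu)$ be the number of arcs of a matching $\mu$ with a high opener and a
low closer. Then
\begin{equation}\label{eq:D}
D_k(\mu)=\#\{\text{low closers}\}-\#\{\text{arcs of $\mu$ with two low ends}\}.
\end{equation}
Fix integers $u_1,\dots,u_m$, and call $\mu$ \emph{admissible} if
$D_k(\mu)\le u_k$ for all $k$.

\begin{Proposition}\label{prop:switch}
If the word is not obstructed, then any two admissible matchings are connected by
a sequence of switches through admissible matchings.
\end{Proposition}

For the proof we encode matchings by the lattice points of a box. This is the
classical encoding by Hermite histories (see \cite{Vie}). For $0\le t\le N+1$ put
\[
h_t=\#\{\text{openers}\le t\}-\#\{\text{closers}<t\},
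\]
and define $h^k_t$ in the same way, counting $k$-low positions only. Let
$\varepsilon^+_t$ (resp.\ $\varepsilon^-_t$) be $1$ if $t$ is a low opener
(resp.\ a low closer) and $0$ otherwise, so that
\begin{equation}\label{eq:h}
h^k_{t+1}-h^k_t=\varepsilon^+_{t+1}-\varepsilon^-_t .
\end{equation}
Let $Z=[h_1]\times\dots\times[h_N]$. For $z\in Z$, start with an empty list and
run through $t=1,\dots,N$. If $t$ is an opener, insert it into the list at place
$z_t$. If $t$ is a closer, remove the entry at place $z_t$ and join it to $t$.
This produces a matching $\mu(z)$. By the \emph{list at $t$} we mean the list
after the insertion, or before the removal; it has length $h_t$.

Next we define linear inequalities on $Z$. We add two \emph{end positions} $0$
and $N+1$, which count as both low and high. Put
\[
\phi^k_t(z)=
\begin{cases}
z_t-h^k_t&\text{if $t\in[N]$ is low},\\
z_t-1-h^k_t&\text{if $t\in[N]$ is high},\\
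-h^k_t&\text{if } t\in\{0,N+1\}.
\end{cases}
\]
A \emph{$k$-chain} is a possibly empty sequence
$\Gamma=(s_1\le t_1\le\dots\le s_p\le t_p)$ in $\{0,\dots,N+1\}$ with all $s_i$
high and all $t_i$ low. Its \emph{value} at $z$ is
\[
\Gamma(z)=\sum_{i=1}^p\bigl(\phi^k_{t_i}(z)-\phi^k_{s_i}(z)\bigr).
\]
A position $t\in[N]$ occurs at most once in $\Gamma$. If it occurs, then $z_t$ has
coefficient $1$ or $-1$ according as $t$ is low or high. Let $C_k(z)$ be the
largest value of a $k$-chain at $z$. The next lemma is a discrete form of the
familiar taut string duality.

\begin{Lemma}\label{lem:minmax}
The number $C_k(z)$ is the minimum of
$\operatorname{var}(f)=\sum_{t=0}^N\max\{f_{t+1}-f_t,0\}$ over all integer
sequences $f_0,\dots,f_{N+1}$ such that
\begin{equation}\label{eq:tube}
f_t\ge\phi^k_t(z)\ \text{ for low } t,\qquad
f_t\le\phi^k_t(z)\ \text{ for high } t.
\end{equation}
\end{Lemma}

\begin{proof}
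For such an $f$ and any chain we have
$\Gamma(z)\le\sum_i(f_{t_i}-f_{s_i})\le\operatorname{var}(f)$.

To attain equality, write $\phi_t=\phi^k_t(z)$ and put $f_0=\phi_0$,
$f_{N+1}=\phi_{N+1}$. For $t\in[N]$ put $f_t=\max\{f_{t-1},\phi_t\}$ if $t$ is
low and $f_t=\min\{f_{t-1},\phi_t\}$ if $t$ is high. Call $t$ an ascent if
$f_t>f_{t-1}$ and a descent if $f_t<f_{t-1}$. Ascents are low, descents are high,
and $f_t=\phi_t$ at both. Divide the ascents into maximal groups not interrupted
by a descent. Let $t_i$ be the last ascent of the $i$-th group, and let $s_i$ be
the last descent before this group, or $0$ if there is none. This chain has value
$\operatorname{var}(f)$.
\end{proof}

\begin{Lemma}\label{lem:dictionary}
\begin{itemize}
\item[(i)] If $z,z'\in Z$ differ by a unit vector, then $\mu(z)$ and $\mu(z')$
differ by a switch.
\item[(ii)] We have $D_k(\mu(z))\le C_k(z)$ for all $z\in Z$ and all $k$.
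\item[(iii)] By switches which increase no $D_k$, any matching can be transformed
into a matching $\mu(z)$ such that $C_k(z)\le D_k(\mu(z))$ for all $k$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Let $z$ and $z'$ differ at $t$. In one list at $t$, let $a,a'$ be the entries
at the places $z_t,z'_t$. From step $t$ on, the two procedures differ only by
exchanging the roles of $a$ and $a'$. So these two openers exchange partners.

(ii) Let $f$ satisfy \eqref{eq:tube}, and put $g_t=f_t+h^k_t$. Mark the entries of
the list at $t$ whose place is at most $g_t$. By \eqref{eq:tube}, the entry
inserted or removed at $t$ is marked at $t$ exactly when $t$ is low. Now number
the entries common to the lists at $t$ and $t+1$ in order, starting from $1$.
Those marked at $t$ are the ones with number at most $g_t-\varepsilon^-_t$. Those
marked at $t+1$ are the ones with number at most $g_{t+1}-\varepsilon^+_{t+1}$.
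By \eqref{eq:h}, the second bound minus the first is $f_{t+1}-f_t$. Hence
unmarked entries become marked at most $\operatorname{var}(f)$ times in total.
This happens at least once for each arc counted by $D_k$, and
Lemma~\ref{lem:minmax} gives the inequality.

(iii) Choose points $v_t=(t,y_t')\in\RR^2$ with $|y_t'-y_t|<1/2$, no three of them
collinear, and draw each arc as a segment. If two segments cross, they can be
switched, and the total length decreases. By \eqref{eq:D}, a switch increases
$D_k$ only if one of the two old arcs has two low ends and the other has two high
ends. Such segments do not cross. We therefore reach a matching $\mu$ without
crossings, and no $D_k$ increases on the way.

Let $z_t-1$ be the number of segments of $\mu$ passing strictly below $v_t$.
Listing the segments which meet a vertical line from bottom to top, we see that
$\mu=\mu(z)$. Let $g_t$ be the number of segments having a point of abscissa $t$
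in the half-plane $H=\RR\times(-\infty,k+1/2)$, and put $f_t=g_t-h^k_t$. For
$t\in[N]$ we have $g_t\ge z_t$ if $t$ is low and $g_t\le z_t-1$ if $t$ is high,
while $g_0=g_{N+1}=0$. So \eqref{eq:tube} holds. By \eqref{eq:h}, $f_{t+1}-f_t$ is
the number of segments entering $H$ between the abscissae $t$ and $t+1$, minus
the number leaving it. Exactly $D_k(\mu)$ segments enter $H$. Thus
$C_k(z)\le\operatorname{var}(f)\le D_k(\mu)$.
\end{proof}

Let $Z_u=\{z\in Z: C_k(z)\le u_k\text{ for all }k\}$.

\begin{Lemma}\label{lem:step}
Assume that the word is not obstructed, and let $z,z^*\in Z_u$ be distinct. Then
one coordinate of $z$ can be moved by $1$ towards $z^*$ without leaving $Z_u$.
\end{Lemma}

\begin{proof}
Suppose that no coordinate can be moved. We shall find an obstruction.

Call $t\in[N]$ \emph{rising} if $z_t<z^*_t$ and \emph{falling} if $z_t>z^*_t$. A
term of a $k$-chain is \emph{bad} if it is low and rising, or high and falling.
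It is \emph{good} if it is low and falling, or high and rising. The bad terms are
those contributing positively to $\Gamma(z^*)-\Gamma(z)$, and the good terms are
those contributing negatively. A $k$-chain is \emph{tight} if $\Gamma(z)=u_k$. We
say that $k$ \emph{blocks} $t$ if $t$ is a bad term of a tight $k$-chain, and that
$k$ is \emph{blocking} if it blocks some position. By our assumption, every rising
position $t$ is blocked by some $k\ge y_t$, and every falling position $t$ is
blocked by some $k<y_t$.

For each blocking $k$, choose a tight $k$-chain $\Gamma_k$ with a bad term such
that $\Gamma_k(z^*)$ is as large as possible. Since
$\Gamma_k(z^*)\le u_k=\Gamma_k(z)$, the chain $\Gamma_k$ also has a good term.
Fix one and call it $\xi_k$.

We will modify chains as follows. Let $x\in[N]$ be a term of a $k$-chain, and
suppose that all positions from $x$ to $x'$ inclusive have the $k$-type of $x$.
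Replacing $x$ by $x'$ gives another $k$-chain. On this range of positions,
$h_t-h^k_t$ is constant if $x$ is low, and $h^k_t$ is constant if $x$ is high.
Hence the value of the chain increases by
\begin{equation}\label{eq:delta}
\delta(z)=
\begin{cases}
(h_x-z_x)-(h_{x'}-z_{x'})&\text{if $x$ is low},\\
(z_x-1)-(z_{x'}-1)&\text{if $x$ is high},
\end{cases}
\end{equation}
where the second bracket is read as $0$ if $x'$ is an end position. The same
formula holds at $z^*$. Note that $k$ does not appear in it.

\smallskip
\noindent
\textbf{Claim 1.} \emph{If $k$ blocks $x$, or if $x=\xi_k$, then on each side of
$x$ there is a position in $[N]$ of the other $k$-type.}

Otherwise $x$ can be replaced by an end position. If $x$ is a bad term of a tight
chain, then $\delta(z)>0$, since $1\le z^*_x\le h_x$. This contradicts
$C_k(z)\le u_k$. If $x=\xi_k$, then $\delta(z^*)>\delta(z)\ge0$. The modified
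$\Gamma_k$ is then tight, still has a bad term, and has a larger value at $z^*$.
This contradicts the choice of $\Gamma_k$.

\smallskip
\noindent
\textbf{Claim 2.} \emph{Let $j$ block $x'$, and let $x=\xi_k$. Suppose that $x$
and $x'$ are low for both $j$ and $k$, or that they are high for both $j$ and $k$.
Then some position strictly between them has the other type for $j$ or for $k$.}

Otherwise $x$ and $x'$ can replace each other in $j$-chains and in $k$-chains,
with the same function $\delta$ in \eqref{eq:delta}. Replacing $x'$ by $x$ in a
tight $j$-chain gives the value $u_j-\delta(z)$, so $\delta(z)\ge0$. As $x$ is
good and $x'$ is bad, $\delta(z^*)>\delta(z)$. Replacing $x$ by $x'$ in
$\Gamma_k$ now gives a tight chain with the bad term $x'$ and a larger value at
$z^*$, again a contradiction.

\smallskip
Call a blocking $k$ \emph{covered} if there is a blocking $i\le k$ such that
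$\xi_i$ is rising and $y_{\xi_i}>k$. Such a $\xi_i$ is blocked by an index larger
than $k$, so the largest blocking index is not covered. Let $k$ be the smallest
blocking index which is not covered, and put $t=\xi_k$. If $t$ were $k$-high and
rising, then $k$ would be covered. So $t$ is falling and $y_t\le k$.

Let $j_0$ block $t$, and let $j$ be the largest blocking index smaller than
$y_t$. Then $j_0\le j<k$, so $j$ is covered. Choose a blocking $i\le j$ such that
$s=\xi_i$ is rising and $y_s>j$. Since $k$ is not covered, $y_s\le k$. Finally,
let $\ell$ block $s$. Then $\ell\ge y_s>j$, and hence $\ell\ge y_t$ by the choice
of $j$. Altogether $s\neq t$ and
\[
\max\{i,j_0\}<y_s,\,y_t\le\min\{k,\ell\}.
\]
By Claim 1, on each side of $t$ there are a $j_0$-low and a $k$-high position, and
on each side of $s$ there are an $i$-low and an $\ell$-high position. Apply
Claim 2 first to $j_0$, which blocks $t$, and to $s=\xi_i$. It gives a letter
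smaller than $y_s$ and $y_t$ between $s$ and $t$. Apply it next to $\ell$, which
blocks $s$, and to $t=\xi_k$. It gives a letter larger than $y_s$ and $y_t$
between $s$ and $t$. Thus the positions $s$ and $t$ show that the word is
obstructed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:switch}]
By Lemma~\ref{lem:dictionary} (iii), we may assume that the two matchings are
$\mu(z)$ and $\mu(z^*)$ with $z,z^*\in Z_u$. By Lemma~\ref{lem:step}, a path of
unit steps in $Z_u$ joins $z$ to $z^*$. By Lemma~\ref{lem:dictionary} (i) and
(ii), its image under $\mu$ is the required sequence.
\end{proof}

\section{Quadratic generation and quadratic Gr\"obner bases}\label{sec:quad}

We return to the ideal $J_w$. Write $\cb\wedge\cb'$ and $\cb\vee\cb'$ for the
entrywise minimum and maximum of two tails. Both are strictly increasing. If
$\max\{a,b\}\le\max\{a',b'\}$, or if $c_3\le c_3'$, then
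\begin{equation}\label{eq:sort}
[a,b;\cb]\,[a',b';\cb']\ \longrightarrow\
[a,b;\cb\wedge\cb']\,[a',b';\cb\vee\cb']
\end{equation}
is a quadratic move. As in \cite[Section 4]{HO}, such moves serve to sort the
rows $3,\dots,r$.

\begin{Lemma}\label{lem:tails}
Let $T$ be a monomial of degree $d$, and let $n_k$ be the number of entries
$\le k+1$ in its third row. A multiset of $d$ pairs can be completed to a
monomial with the same rows $3,\dots,r$ as $T$ if and only if
\begin{equation}\label{eq:budget}
\#\{\text{pairs contained in }[k]\}\ge n_k\quad\text{for all }k\in[m].
\end{equation}
Any two such completions are connected by moves \eqref{eq:sort}.
\end{Lemma}

\begin{proof}
If the third entry of a column is at most $k+1$, then its pair lies in $[k]$. So
\eqref{eq:budget} is necessary. Now arrange the pairs by weakly increasing
maximum, and place below them the rows $3,\dots,r$ of $T$, each sorted
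increasingly. The tails remain strictly increasing, and \eqref{eq:budget} says
that each maximum is smaller than the third entry of its column. This is a
completion.

Given any completion, arrange its pairs in the same order, and apply
\eqref{eq:sort} whenever two tails are not in entrywise increasing order. Each
move increases $\sum_i i\cdot(\text{sum of the $i$-th tail})$. So the process
stops, and it stops at the sorted completion.
\end{proof}

\begin{Theorem}\label{thm:quad}
If $\pi_w$ is not obstructed, then $J_w$ is quadratically generated.
\end{Theorem}

\begin{proof}
Let $T$ be a monomial of degree $d$. List the $2d$ entries of its first two rows
in the order $\prec$. Among equal entries, put those of the second row first.
Declare the entries of the first row to be openers and the others to be closers.
Then an opener with letter $a$ precedes a closer with letter $b$ exactly when
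$a\prec b$. This word arises from $\pi_w$ by deleting letters and repeating
letters in place, so it is not obstructed.

Put $u_k=\#\{k\text{-low closers}\}-n_k$. By \eqref{eq:D} and
Lemma~\ref{lem:tails}, the admissible matchings yield exactly the multisets of
pairs of the monomials equivalent to $T$, and two such monomials with the same
pairs are connected by quadratic moves. By Proposition~\ref{prop:switch}, it
remains to realize a switch between admissible matchings by a quadratic move.

The two pairs before the switch and the two pairs after it involve the same
letters. So their maxima are $e,e^*$ and $e',e^*$ respectively, with
$e,e'\le e^*$. By symmetry, assume that $e'\le e$. In any completion of the first
matching, the two new pairs can then take over the tails of the two old pairs.
This is a quadratic move.
\end{proof}

\begin{Theorem}\label{thm:GB}
If $\pi_w$ satisfies {\rm (A)} or {\rm (B)}, then $J_w$ has a quadratic Gr\"obner
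basis. Under {\rm (A)}, the order can be taken to be reverse lexicographic.
\end{Theorem}

\begin{proof}
In each case we define an order and show that a reduced monomial $T$ is
determined by its rows.

\smallskip
\noindent
\textbf{Condition (A).} Call $[a,b;\cb]$ \emph{split} if some letter $\ge c_3$
stands between $a$ and $b$ in $\pi_w$. Order the variables first by their tails,
lexicographically. Among variables with the same tail, let the unsplit ones be
smaller than the split ones. Then let a shorter distance from $a$ to $b$ in
$\pi_w$ give a smaller variable, and break the remaining ties arbitrarily. Take
the associated reverse lexicographic order. Since $T$ is reduced,
\begin{itemize}
\item[($*$)] no quadratic move on two columns of $T$ produces a variable smaller
than both of them.
\end{itemize}

Let $v$ be the smallest variable whose entries occur in the respective rows of
$T$, and let $v'$ be the smallest column of $T$. We show that $v'=v$. This
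suffices by induction on the degree, because $v$ depends only on the rows of $T$
and $T/v$ is reduced.

Let $\cb$ be the entrywise minimum of all tails of $T$. The tail of $v'$ is $\cb$,
since otherwise a move \eqref{eq:sort} on $v'$ and another column would violate
($*$). Hence $v$ also has tail $\cb$. Write $v=[a,b;\cb]$ and $v'=[a',b';\cb]$,
and suppose that $v<v'$.

\smallskip
\noindent
\emph{Case 1: $v$ is unsplit.} No entry $x$ of the first two rows satisfies
$a\prec x\prec b$, as $[x,b;\cb]$ or $[a,x;\cb]$ would contradict the minimality
of $v$. No column has the pair $(a,b)$, as exchanging its tail with that of $v'$
would violate ($*$). So $T$ has columns $[a,b_1;\cb^1]$ and $[a_1,b;\cb^2]$ with
$a_1\prec a\prec b\prec b_1$. Their product is equivalent to
\[
[a,b;\cb^1\wedge\cb^2]\,[a_1,b_1;\cb^1\vee\cb^2].
\]
Since $\cb^1\wedge\cb^2\ge\cb$ entrywise, the first factor is a variable and is
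unsplit. Compared with either old column, its tail is not larger and its distance
is shorter. This contradicts ($*$).

\smallskip
\noindent
\emph{Case 2: $v$ is split.} Then $v'$ is split as well. By (A), the letters
smaller than $c_3$ form two intervals, with $a,a'$ in the first and $b,b'$ in the
second. The minimality of $v$ gives $a'\preceq a\prec b\preceq b'$. If
$a'\neq a$, take a column $[a,b_1;\cb^1]$ of $T$ and apply
\[
[a',b';\cb]\,[a,b_1;\cb^1]\longrightarrow[a,b';\cb]\,[a',b_1;\cb^1].
\]
If $b'\ne b$, take a column $[a_1,b;\cb^2]$ and apply
\[
[a',b';\cb]\,[a_1,b;\cb^2]\longrightarrow[a',b;\cb]\,[a_1,b';\cb^2].
\]
These moves are valid, because $a,a',b,b'$ are smaller than every entry of the
third row. Each produces a variable smaller than $v'$, contradicting ($*$).

\smallskip
\noindent
\textbf{Condition (B).} Call a letter \emph{upper} if one of its sides contains no
larger letter, and \emph{lower} if one of its sides contains no smaller letter. By
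(B), each letter is upper or lower, possibly both. Read the upper letters from
left to right, and then the lower letters from right to left. This cyclic
sequence decreases weakly from $m$ to $1$ and increases weakly from $1$ to $m$.

Place the letters on a circle, with abscissae increasing along $\pi_w$. Put the
upper letters on the open upper half and the remaining letters on the open lower
half. Their cyclic order is a subsequence of the sequence above. Hence the letters
of $[k]$ are consecutive on the circle for every $k$.

Draw each pair as a chord, and give $[a,b;\cb]$ the length of its chord as weight.
Compare monomials by total weight, the heavier one being larger. Break ties by
the reverse lexicographic order in which the variables are ordered
lexicographically by $(\max\{a,b\},a,b,\cb)$.

Suppose that two chords $(a,b)$ and $(a',b')$ of $T$ cross, where
$k=\max\{a,b\}<\max\{a',b'\}$. Then $a,a'\prec b,b'$. Since the letters of $[k]$
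are consecutive, $a'$ or $b'$ belongs to $[k]$. So one of the pairs $(a,b')$ and
$(a',b)$ can take the tail of $(a,b)$, and the other can take the tail of
$(a',b')$. This move decreases the weight. Thus no two chords of $T$ cross.

Now sweep a vertical line from left to right. List the chords meeting it from
bottom to top, recording only their left ends. When the line passes a letter $q$
on the lower half, the chords ending at $q$ leave from the bottom of the list, and
then the chords starting at $q$ enter at the bottom. On the upper half the same
happens at the top. The numbers of these chords are the multiplicities of $q$ in
the second and first rows. So the rows of $T$ determine its pairs.

Finally, arrange the columns of $T$ in increasing order. If two tails were not in
entrywise increasing order, then \eqref{eq:sort} would preserve the weight and
produce a variable smaller than both columns. So the rows $3,\dots,r$ are sorted,
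and $T$ is determined.
\end{proof}

The conclusion of Theorem~\ref{thm:GB} does not extend to all unobstructed words.

\begin{Proposition}\label{prop:noGB}
Let $r=3$, $n=16$ and
\[
\pi_w=3\ 6\ 5\ 4\ 7\ \mid\ 1\ 14\ 8\ 2\ 15\ \mid\ 9\ 12\ 11\ 10\ 13,
\]
where the bars only mark three pieces. Then $J_w$ is quadratically generated, but
it has no quadratic Gr\"obner basis for any monomial order.
\end{Proposition}

\begin{proof}
Write $\pi_w=y_1\cdots y_{15}$, and suppose that positions $i<j$ give an
obstruction. Then $j\ge6$, $i\le10$ and $4\le y_i,y_j\le12$. Choose $x<i$ with
$y_x>y_i,y_j$, and $x'>j$ with $y_{x'}<y_i,y_j$. If $x\le5$, then $y_j\le6$, which
forces $j\le5$. If $x'\ge11$, then $y_i\ge10$, which forces $i\ge11$. So
$6\le x<x'\le10$. This is impossible, since $j-i\ge3$ gives $x'-x\ge5$. Hence
Theorem~\ref{thm:quad} applies.

Suppose that $J_w$ has a quadratic Gr\"obner basis, and abbreviate $[a,b;16]$ to
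$[a,b]$. Each piece has the form $p\,t\,q\,p'\,t'$ with $p<p'<q<t<t'$. The
monomials
\[
[p,q]\,[q,p']\,[t,t']\quad\text{and}\quad[p,p']\,[t,q]\,[q,t']
\]
are equivalent, so one of them has a quadratic divisor which is not reduced. The
divisors $[p,q][q,p']$ and $[t,q][q,t']$ are alone in their classes. Hence the
divisor has the form $[a,b][a',b']$, where $a,b\le k<a',b'$ holds either for all
$k$ with $q\le k<t$ or for all $k$ with $p'\le k<q$. The only other monomial in
its class, $[a,b'][a',b]$, is then reduced.

For the first piece we obtain $k=4$ or $k=5$, and for the third piece $k=10$ or
$k=11$. For the second piece we obtain all of $2,\dots,7$ or all of $8,\dots,13$.
So one $k$ serves two pieces, say with letters $a,b,a',b'$ and $e,f,e',f'$. The
monomials
\[
[a,b;k+1]\,[a',b']\,[e,f']\,[e',f]\quad\text{and}\quad
[e,f;k+1]\,[e',f']\,[a,b']\,[a',b]
\]
are distinct and equivalent. Two pairs from different pieces cannot be switched,
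and the tail $k+1$ requires a pair inside $[k]$. Thus each quadratic divisor is
alone in its class, except for the reduced ones $[e,f'][e',f]$ and
$[a,b'][a',b]$. Both monomials are therefore reduced, a contradiction.
\end{proof}

\section{Toric degenerations associated to permutation matching fields}
\label{sec:toric}

We now prove the equivalence in Theorem~\ref{thm:main}, with one more condition
added.

\begin{Theorem}\label{thm:toric}
For $3\le r<n$ and $w\in\Sf_n$, the following are equivalent:
\begin{itemize}
\item[(i)] $\Lambda_w$ gives a toric degeneration of $\Gr(r,n)$;
\item[(ii)] $J_w$ is quadratically generated;
\item[(iii)] $\pi_w$ is not obstructed;
\item[(iv)] $\dim_K[A_w]_6=\dim_K[\Ac_{r,n}]_6$.
\end{itemize}
\end{Theorem}

To pass from (ii) to (i) we compare dimensions in degree two, as is done in
\cite{CM,HO}. The next lemma makes the comparison in all degrees. Its last
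assertion extends \cite[Lemma 5.4]{HO} to every $w$.

The \emph{content} $\tau$ of a monomial of degree $d$ consists of its rows
$3,\dots,r$ and the multiset union $E$ of its first two rows. It depends only on
the index sets of the variables, not on $w$. Let $\Pc(\tau)$ be the set of ways to
divide $E$ into $d$ two-element sets satisfying \eqref{eq:budget}. To each of them
attach the product of the $d$ factors
\[
\langle a,b\rangle=x_a-x_b\in K[x_1,\dots,x_m]\qquad(a\prec b).
\]
The span $V(\tau)$ of these products does not depend on $w$. Use the reverse
lexicographic order with $x_a>x_b$ for $a\prec b$, and let $N_w(\tau)$ be the
number of distinct initial monomials of the products. Then
$N_w(\tau)\le\dim_KV(\tau)$. The inequality is strict if some element of
$V(\tau)$ has an initial monomial different from all of these.

\begin{Lemma}\label{lem:count}
With $\tau$ ranging over the contents of degree $d$, we have
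\[
\dim_K[A_w]_d=\sum_\tau N_w(\tau)\quad\text{and}\quad
\dim_K[\Ac_{r,n}]_d=\sum_\tau\dim_KV(\tau).
\]
For $d\le2$ these two numbers are equal.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:tails}, the elements of $\Pc(\tau)$ are the multisets of pairs
of the monomials of content $\tau$. The class of such a monomial is determined by
its first row, which is recorded by the initial monomial of the product. This
gives the first formula.

For the second, take the diagonal matching field, for which $\prec$ is the usual
order. For $i<j<k<\ell$ we have
\begin{equation}\label{eq:pl}
\langle i,\ell\rangle\langle j,k\rangle
=\langle i,k\rangle\langle j,\ell\rangle-\langle i,j\rangle\langle k,\ell\rangle .
\end{equation}
Replacing the nested pairs on the left by either term on the right preserves
\eqref{eq:budget} and decreases $\sum(b-a)^2$. So $V(\tau)$ is spanned by those
products from $\Pc(\tau)$ which have no such nested pairs. In each of them the
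sorted first row is matched with the sorted second row, so their initial
monomials are distinct. Hence $N_w(\tau)=\dim_KV(\tau)$ in the diagonal case. The
second formula now follows from the first and Example~\ref{ex:classes} (a).

Let $w$ be arbitrary and $d\le2$. If $|\Pc(\tau)|=1$, then
$N_w(\tau)=\dim_KV(\tau)=1$. Otherwise $E$ consists of four distinct letters
$i<j<k<\ell$. The three divisions of $E$ have maxima $(k,\ell)$, $(k,\ell)$ and
$(j,\ell)$. Since two of them satisfy \eqref{eq:budget}, all three do. By
\eqref{eq:pl}, $\dim_KV(\tau)=2$. Writing $E=\{e_1\prec e_2\prec e_3\prec e_4\}$,
the possible first rows are $\{e_1,e_2\}$ and $\{e_1,e_3\}$. So $N_w(\tau)=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:toric}]
The implication (iii) $\Rightarrow$ (ii) is Theorem~\ref{thm:quad}. By
Lemma~\ref{lem:count} and \eqref{eq:hilb}, the ideals
$\ini_{M_w}(I_{r,n})\subset J_w$ agree in degree two, so (ii) implies (i). By
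\eqref{eq:hilb}, (i) implies (iv).

It remains to show that (iv) fails if $\pi_w$ is obstructed. In that case there
are letters
\[
p_1,t_1\ \prec\ q_1\ \prec\ p_2,t_2\ \prec\ q_2\ \prec\ p_3,t_3
\]
in $[m]$ with $p_i<q_j<t_\ell$ for all $i,j,\ell$. For $i=1,2$ put
\[
U_i=\langle p_i,q_i\rangle\langle q_i,p_{i+1}\rangle\langle t_i,t_{i+1}\rangle,
\qquad
W_i=\langle p_i,p_{i+1}\rangle\langle t_i,q_i\rangle\langle q_i,t_{i+1}\rangle .
\]
Let $p=\max_ip_i$ and $q=\max_jq_j$. Let $\tau$ be given by
\[
E=\{p_1,t_1,q_1,q_1,p_2,p_2,t_2,t_2,q_2,q_2,p_3,t_3\},
\]
the third row $(p+1,q+1,q+1,m+1,m+1,m+1)$, and the constant $i$-th row $m+i-2$ for
$4\le i\le r$. Condition \eqref{eq:budget} says that at least one pair consists of
two $p$'s and at least three pairs contain no $t$. Both $U_1W_2$ and $W_1U_2$
satisfy it. So $\tau$ is a content of degree six, and
\[
F=U_1W_2-W_1U_2\in V(\tau).
\]

We compute the initial monomial of $F$. Setting $x_{p_3}=x_{t_3}=0$ turns $F$ into
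\[
x_{q_2}x_{p_2}x_{t_2}(U_1-W_1)+(\text{a multiple of }x_{q_2}^2).
\]
Setting $x_{p_2}=x_{t_2}=0$ turns $U_1-W_1$ into $x_{q_1}^2(x_{p_1}-x_{t_1})$.
Write $\{p_1,t_1\}=\{e\prec e'\}$. Since the order is reverse lexicographic, the
initial monomial of $F$ is $x_ex_{q_1}^2x_{p_2}x_{t_2}x_{q_2}$.

Suppose that a product from $\Pc(\tau)$ has this initial monomial. Its first and
second rows are then
\[
\{e,q_1,q_1,p_2,t_2,q_2\}\quad\text{and}\quad\{e',p_2,t_2,q_2,p_3,t_3\}.
\]
The entry $e'$ can only be paired with $e$, and this uses up $p_1$ and $t_1$. So
the pair of two $p$'s is $(p_2,p_3)$. The four $t$'s of $E$ lie in at most three
pairs, so some pair consists of two $t$'s, and it must be $(t_2,t_3)$. But the
entry $q_2$ of the first row can only be paired with $p_3$ or $t_3$, a
contradiction. Hence $N_w(\tau)<\dim_KV(\tau)$, and (iv) fails by
Lemma~\ref{lem:count}.
\end{proof}

\begin{Remark}
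An obstruction needs $m\ge8$. Hence all the $\Lambda_w$ give toric degenerations
of $\Gr(r,n)$ if and only if $n\le r+5$.
\end{Remark}

Example~\ref{ex:classes} (b) and Theorems~\ref{thm:GB} and \ref{thm:toric} give
the following.

\begin{Corollary}\label{cor:block}
For every composition $\ab$ of $n$, the ideal of the $s$-block diagonal matching
field $\Lambda_\ab$ has a quadratic Gr\"obner basis, and $\Lambda_\ab$ gives a
toric degeneration of $\Gr(r,n)$.
\end{Corollary}

For the last corollary we use \cite[Proposition 3.7]{MS}: a coherent $3\times n$
matching field $\Lambda$ induced by $M$ is non-hexagonal if and only if
$[J_\Lambda]_2=[\ini_M(I_{3,n})]_2$.

\begin{Corollary}\label{cor:hex}
Let $r=3$, $n=9$ and $w=(8,5,2,6,3,7,4,1,9)$. Then $\Lambda_w$ is coherent and
non-hexagonal. Its ideal is not quadratically generated, and it does not give a
toric degeneration of $\Gr(3,9)$.
\end{Corollary}

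\begin{proof}
By Lemma~\ref{lem:count} and \eqref{eq:hilb}, every $3\times n$ permutation
matching field is non-hexagonal. Here $\pi_w=1\,6\,4\,2\,7\,5\,3\,8$ is
obstructed, so Theorem~\ref{thm:toric} gives the rest.
\end{proof}

Theorem~\ref{thm:GB} and Proposition~\ref{prop:noGB} leave the following open.

\begin{Question}
For which $w$ does $J_w$ have a quadratic Gr\"obner basis? Is $A_w$ Koszul
whenever $\pi_w$ is not obstructed?
\end{Question}

\end{document}
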